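\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}

\title{Sharp and Stiffness-Uniform Error Bounds for\\ Multirate Exponential Rosenbrock Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multirate exponential Rosenbrock (MERB) methods are known to have the global error $\OO(H^p+Hh^q+h^r)$, where $H$ and $h$ are the macro and micro steps, and $p$, $q$, $r$ are the orders of the base method and of the fast solvers for the internal and final stages. The constant in this bound depends on the norm of the Jacobian. We improve the middle term to $H^2h^q$ and show that this is optimal. We then remove the dependence on the norm of the Jacobian, for a suitable implementation of the fast solvers, on a scale of problems that ranges from semilinear to fully nonlinear evolution equations. No parabolic smoothing is required. The resulting bound gives each stage its own power of $H$, and every exponent is sharp for every nonconfluent method. As a consequence, the minimal number of fast problems per step for uniform order $p\ge3$ is $\lceil p/2\rceil$ at the semilinear end of the scale and $p-1$ at the fully nonlinear end.
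\end{abstract}

\section{Introduction}

We are concerned with the accuracy of multirate time integration for initial-value problems
\begin{equation}\label{ivp}
 u'(t)=F(t,u(t)),\qquad t\in[0,T],\qquad u(0)=u_0,
\end{equation}
in which some processes are much faster than others. An infinitesimal multirate method advances \eqref{ivp} by a macro step $H$ through a few modified differential equations, each of which is passed to an inner solver with a micro step $h\le H$. Examples are the MIS methods \cite{WKG}, the MRI-GARK methods \cite{Sandu}, the multirate exponential Runge--Kutta methods \cite{MERK}, and the stage-restart methods \cite{FRR}. Their cost is governed by the number of modified equations and by the accuracy with which these must be solved.

Luan, Chinomona and Reynolds \cite{MERB} introduced the MERB methods, which handle a nonlinear fast operator by linearizing $F$ in every step. They constructed schemes of orders two to six and proved the following convergence theorem. If the underlying exponential Rosenbrock (ExpRB) method has order $p$, and the inner solvers for the internal stages and for the final stage have orders $q$ and $r$, then
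\begin{equation}\label{old}
 \|u_n-u(t_n)\|\le C\,(H^p+Hh^q+h^r).
\end{equation}
For fixed $H/h$, this asks for $q\ge p-1$ and $r\ge p$. To our knowledge, \eqref{old} is still the best available estimate. Its proof uses a bound on $\|\partial F/\partial u\|$, so that $C$ deteriorates as the fast scale becomes faster.

Bounds that are independent of the stiffness are known when the modified equations are solved exactly and the problem is semilinear. This is the theory of ExpRB methods of Hochbruck, Ostermann and Schweitzer \cite{HOS} and of Luan and Ostermann \cite{LO13,LO16}; see also \cite{CM} for boundary conditions and \cite{Wulff} for nonsmooth data. There the Jacobian changes from step to step by a bounded operator, which excludes a nonlinearity that is itself stiff. For quasilinear problems, other exponential integrators have been analyzed, such as general linear methods in the parabolic case \cite{GT} and methods of orders one and two for wave equations \cite{DH}.

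In this work we determine the optimal form of \eqref{old}. Under the hypotheses of \cite{MERB}, we prove
\begin{equation}\label{new}
 \|u_n-u(t_n)\|\le C\,(H^p+H^2h^q+h^r),
\end{equation}
so that $q\ge p-2$ suffices (Theorem~\ref{thm:bounded}). Our main result, Theorem~\ref{thm:main}, allows the Jacobian and its variation to be unbounded. A parameter $\alpha\in[0,1]$ measures the strength of this variation, from semilinear problems ($\alpha=0$) to fully nonlinear ones ($\alpha=1$). With a constant independent of the stiffness and of the number of micro steps,
\begin{equation}\label{intro}
 \|u_n-u(t_n)\|\le C\Big(H^{p_\alpha}+\sum_{i=2}^{s}H^{\alpha+(2-\alpha)d_i}h_i^{q_i}+h^r\Big).
\end{equation}
Here $h_i$ and $q_i$ belong to the inner solver of the internal stage $i$, $d_i\ge1$ is the distance of this stage from the output, and $p_\alpha$ is given by an explicit formula. The sum is $\OO(H^2h^q)$ for every $\alpha$. The case $\alpha=1$ includes singularly perturbed systems, nonlinear diffusion and quasilinear wave equations, with no CFL condition on $H$. We complement \eqref{intro} by matching lower bounds and by an order barrier, which is attained.

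Three ideas are borrowed. The smallness of the derivative of the nonlinear remainder underlies all of ExpRB theory \cite{HOS}. Order reduction of the inner solver is avoided by passing to an enlarged homogeneous system, as done by Arranz-Sim\'on and Palencia \cite{AP} for linear problems; for polynomial forcing this is the augmented matrix of \cite{AH}. Stability is expressed through state-dependent norms, as in Kato's theory and its numerical counterpart \cite{KL}.

The paper is structured as follows. Sections~\ref{sec:schemes} and \ref{sec:fast} describe the methods and the inner solvers. Section~\ref{sec:conv} contains the upper bounds and Section~\ref{sec:sharp} the lower bounds. In Section~\ref{sec:construct} we give methods with the fewest modified equations. We verify our assumptions for four classes of problems in Section~\ref{sec:classes}, and conclude in Section~\ref{sec:concl}.

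\section{Error Analysis of MERB Methods}

\subsection{MERB schemes}\label{sec:schemes}

Let $t_n=nH$ and $J(t,y)=\frac{\partial F}{\partial u}(t,y)$. Given the numerical solution $u_n$, put $J_n=J(t_n,u_n)$, $V_n=F_t(t_n,u_n)$ and
\[
 N_n(\tau,y)=F(t_n+\tau,y)-F(t_n,u_n)-J_n(y-u_n)-\tau V_n .
\]
We treat the output as stage $s+1$. A MERB method is specified by nodes $c_2,\dots,c_{s+1}\in(0,1]$ with $c_{s+1}=1$, and by scalar polynomials $\ell_{ij}$, $2\le j<i\le s+1$. The stage $U_{ni}$ is the computed value at $\tau=c_iH$ of the solution of
\begin{equation}\label{fast}
 y'(\tau)=J_ny(\tau)+g_{ni}(\tau),\qquad y(0)=u_n,
\end{equation}
where
\begin{equation}\label{forcing}
 g_{ni}(\tau)=F(t_n,u_n)-J_nu_n+\tau V_n+\sum_{j=2}^{i-1}\ell_{ij}(\tau/H)D_{nj},
 \qquad D_{nj}=N_n(c_jH,U_{nj}).
\end{equation}
Then $u_{n+1}=U_{n,s+1}$. This is the class defined in \cite[Section 2.2]{MERB}. If \eqref{fast} is solved exactly, one recovers the base ExpRB method, whose coefficients are
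\[
 a_{ij}(z)=\int_0^{c_i}\ee^{(c_i-\theta)z}\ell_{ij}(\theta)\dd\theta .
\]
We set $\ell_{ij}=0$ for $j\ge i$. Stages with the same row $(\ell_{ij})_j$ share one equation \eqref{fast}, so the \emph{number of modified ODEs} is the number of distinct rows.

Write $j\to i$ if $\ell_{ij}\ne0$. The \emph{depth} $d_i$ is the least number of arrows in a chain $i\to\cdots\to s+1$, and $d_{s+1}=0$. Stages with no such chain do not affect the result and are discarded. The \emph{interpolation order} $\kappa_i$ is the least integer $\kappa\ge2$ for which
\[
 \pi_{i,\kappa}(\theta)=\sum_{j}\ell_{ij}(\theta)c_j^\kappa-\theta^\kappa
\]
is not the zero polynomial. For $0\le\alpha\le1$ we define
\begin{equation}\label{palpha}
 p_\alpha=\min_{2\le i\le s+1}\big(\kappa_i+(2-\alpha)d_i\big),\qquad K=\max_i\kappa_i .
\end{equation}
Note that $p_\alpha\ge2$, and that $p_\alpha\ge3$ exactly when $\kappa_{s+1}\ge3$, which is the stiff condition for order three. We call the method \emph{nonconfluent} if, for each $i$, the nodes $c_j$ with $j\to i$ are distinct. All schemes of \cite{MERB} are nonconfluent.

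\subsection{Integration of the fast problems}\label{sec:fast}

Stage $i$ uses $m_i$ steps of size $h_i=c_iH/m_i$ of an explicit or A-stable Runge--Kutta method whose stability function satisfies $R_i(z)=\ee^z+\OO(z^{q_i+1})$, $q_i\ge1$. We also allow the exact solver $R_i=\exp$, for which $h_i^{q_i}$ is read as zero. We write $h=h_{s+1}$ and $r=q_{s+1}$.

If $g$ is a polynomial of degree $L$, then $y'=Jy+g$ is equivalent to the homogeneous system
\[
 y'=Jy+w_0,\quad w_0'=w_1,\quad\dots,\quad w_L'=0,\qquad w_l(0)=g^{(l)}(0).
\]
We apply the Runge--Kutta method to this system and call this the \emph{augmented form}. It needs no additional products with $J$ and no additional linear solves. Let $\partial=\mathrm d/\mathrm d\tau$, $R^{[0]}=R$ and $R^{[l+1]}(z)=(R^{[l]}(z)-R^{[l]}(0))/z$. One micro step is then
\begin{equation}\label{micro}
 (y,g)\longmapsto\Big(R_i(h_iJ)y+\sum_{l\ge0}h_i^{l+1}R_i^{[l+1]}(h_iJ)g^{(l)}(0),\ \ R_i(h_i\partial)g\Big),
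\end{equation}
where $R_i(h_i\partial)$ acts on polynomials through its Taylor series. We write the first component after $m_i$ steps as $S_iy+Q_ig$, so that $S_i=R_i(h_iJ)^{m_i}$. The augmented form is used unless we say otherwise.

\subsection{Convergence analysis}\label{sec:conv}

\subsubsection{Analytical framework}

Let $X$ be a Banach space with norm $\|\cdot\|$, and let $Y$ be a densely embedded Banach space with $\|x\|\le\|x\|_Y$. Fix $\alpha\in[0,1]$ and a norm $\|\cdot\|_\alpha$ on $Y$ such that
\begin{equation}\label{interp}
 \|x\|_\alpha\le\|x\|^{1-\alpha}\|x\|_Y^\alpha .
\end{equation}
For $\alpha=0$ and $\alpha=1$ we take the norms of $X$ and $Y$. The following assumptions are to hold, with one constant $M$, for all $(t,y)$ and $(\tilde t,\tilde y)$ in the strip
\[
 \Omega=\{(t,y):0\le t\le T,\ \|y-u(t)\|_Y<\delta\}.
\]

\emph{Assumption 1. The map $F:\Omega\to X$ is continuously differentiable. The operator $J=J(t,y)$, with domain $Y$, generates a strongly continuous semigroup on $X$, and}
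\[
 \|\ee^{\tau J}\|\le M\ee^{M\tau},\qquad \|Jx\|\le M\|x\|_Y,\qquad \|x\|_Y\le M(\|x\|+\|Jx\|).
\]

\emph{Assumption 2. The solution satisfies $\|u\|_{C^{K+1}([0,T];Y)}\le M$, and}
\begin{align}
 \|F_t(t,y)-F_t(t,\tilde y)\|&\le M\|y-\tilde y\|_Y,\notag\\
 \|(J(t,y)-J(\tilde t,\tilde y))x\|&\le M\big(|t-\tilde t|+\|y-\tilde y\|_Y\big)\|x\|_\alpha .\label{lip}
\end{align}

\emph{Assumption 3 (stable inner solvers). For $J=J(t,y)$ we have $\|R_i(h_iJ)^k\|\le M$ for $k\le m_i$, and $h_i\|J\|\le M$ if the $i$th solver is explicit. There are norms with $M^{-1}\|x\|\le\|x\|_{t,y}\le M\|x\|$ such that}
\begin{equation}\label{stab}
 \|S_{s+1}x\|_{t,y}\le(1+MH)\|x\|_{t,y},\qquad
 \|x\|_{t,y}\le\big(1+M|t-\tilde t|+M\|y-\tilde y\|_\alpha\big)\|x\|_{\tilde t,\tilde y}.
\end{equation}

For $\alpha=1$, condition \eqref{lip} only says that the derivative of $F$ is Lipschitz continuous as a map into $\mathcal L(Y,X)$. Assumption~3 involves only linear problems with frozen coefficients; the stability of the MERB method itself will be proved.

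Throughout, $C$ and $H_0\le1$ denote positive constants that depend only on $M$, $\delta$, $T$, $\alpha$, the coefficients of the method and the functions $R_i$. We always assume $H\le H_0$.

\subsubsection{A representation of the stage errors}

All polynomials below have a degree that is bounded in terms of the method. For these, $|g|=\max_{0\le\tau\le H}\|g(\tau)\|$ is equivalent to $\max_lH^l\|g^{(l)}(0)\|$, uniformly in $H$. Put $P_i=R_i(h_i\partial)^{m_i}$.

\begin{lemma}\label{lem:solver}
Under Assumptions 1 and 3, every $Y$-valued polynomial $v$ and every $X$-valued polynomial $g$ satisfy
\begin{gather}
 S_iv(0)+Q_i(v'-Jv)=(P_iv)(0),\label{key}\\
 \|(P_iv)(0)-v(c_iH)\|_Y\le CHh_i^{q_i}\max_l\|v^{(l)}(0)\|_Y,\label{shift}\\
 \|Q_ig\|\le CH|g|,\qquad \|Q_ig\|_Y\le C|g|,\qquad \|Q_ig\|_\alpha\le CH^{1-\alpha}|g|.\label{Q}
\end{gather}
Moreover, $S_i$ is bounded by $C$ on $X$ and on $Y$.
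\end{lemma}

\begin{proof}
We drop the index $i$. The operators $R^{[l]}(hJ)$ commute with $J$ and are bounded by $C$. For polynomial $R$ this follows from $h\|J\|\le M$, for A-stable $R$ from partial fractions and the Hille--Yosida bounds, and for $R=\exp$ from the integral representation of the $\varphi$-functions. Since $S$ commutes with $J$, the last assertion follows from the equivalence of $\|\cdot\|_Y$ and the graph norm.

Apply \eqref{micro} to $(v(0),v'-Jv)$. The first component becomes
\[
 \sum_{l\ge0}h^l\big(R^{[l]}(hJ)-hJR^{[l+1]}(hJ)\big)v^{(l)}(0)
 =\sum_{l\ge0}h^lR^{[l]}(0)v^{(l)}(0)=v_1(0),
\]
where $v_1=R(h\partial)v$. The second becomes $v_1'-Jv_1$. Induction gives \eqref{key}.

In the norm $\max_l\|v^{(l)}(0)\|_Y$, the nilpotent operator $\partial$ has norm at most one. Thus $R(h\partial)$ and $\ee^{h\partial}$ are bounded by $1+Ch$ and differ by at most $Ch^{q+1}$. Telescoping their $m$th powers gives \eqref{shift}.

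In the norm $\max_lH^l\|g^{(l)}(0)\|$, the operator $R(h\partial)$ is bounded by $1+Ch/H$, so its first $m$ powers are bounded by $C$. Each micro step therefore adds a term of size $Ch|g|$, and $\|Qg\|\le Cmh|g|\le CH|g|$. Next, \eqref{key} with $v=g$ reads
\[
 JQg=Sg(0)+Qg'-(Pg)(0).
\]
This extends from $Y$-valued to $X$-valued $g$, because $Y$ is dense and $J$ is closed. As $|g'|\le C|g|/H$, we get $\|JQg\|\le C|g|$, which proves the second bound in \eqref{Q}. The third follows from \eqref{interp}.
\end{proof}

Let $e_n=u_n-u(t_n)$. For fixed $n$, let $E_i=U_{ni}-u(t_n+c_iH)$, and let $v$ be the Taylor polynomial of degree $K$ of $\tau\mapsto u(t_n+\tau)$ at $\tau=0$. Subtracting \eqref{key}, with $J=J_n$, from $U_{ni}=S_iu_n+Q_ig_{ni}$, we obtain
\begin{equation}\label{repr}
 E_i=S_ie_n+Q_iw_i+\zeta_i,\qquad w_i=g_{ni}-(v'-J_nv),\qquad \|\zeta_i\|_Y\le CH(h_i^{q_i}+H^K),
\end{equation}
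where $\zeta_i=(P_iv)(0)-u(t_n+c_iH)$. The point of \eqref{repr} is that it contains no derivatives of the solution of \eqref{fast}, which need not be bounded uniformly in the stiffness.

\subsubsection{Preliminary error bounds}

Put $\beta=\max\{\alpha,1/2\}$ and
\begin{equation}\label{eta}
 \eta=H^{p_\alpha}+\sum_{i=2}^sH^{\alpha+(2-\alpha)d_i}h_i^{q_i}.
\end{equation}
Then $H^K\le\eta\le CH^2$. We also abbreviate
\[
 b_n=\|e_n\|_Y,\qquad \nu_n=\|e_n\|^{1-\alpha}b_n^\alpha,\qquad \sigma_n=b_n(H+\nu_n).
\]

\begin{lemma}\label{lem:step}
Let Assumptions 1--3 hold, and let $b_n\le H^\beta$. Then all stages of the step from $t_n$ to $t_{n+1}$ lie in $\Omega$, and $e_{n+1}=S_{s+1}e_n+\rho_n$, where
\begin{align}
 \|\rho_n\|&\le CH(\sigma_n+\eta+h^r),\label{rhoX}\\
 \|\rho_n\|_Y+\|(J_{n+1}-J_n)e_{n+1}\|&\le C(\sigma_n+\eta+Hh^r),\label{rhoY}\\
 \|u_{n+1}-u_n\|_\alpha&\le CH.\label{incr}
\end{align}
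\end{lemma}

\begin{proof}
We omit the index $n$ of $b,\nu,\sigma$. Since $\nu\le b\le1$, we have $H\nu\le\sigma$, $\sigma\le2b$ and $\sigma\le H+\nu$. Consider
\[
 \gamma(\tau)=N_n(\tau,u(t_n+\tau))=u'(t_n+\tau)-F(t_n,u_n)-J_n(u(t_n+\tau)-u_n)-\tau V_n .
\]
For $2\le k\le K$, the derivative $\gamma^{(k)}=u^{(k+1)}-J_nu^{(k)}$ is bounded by $C$ in $X$. From \eqref{lip} we get $\|\gamma(0)\|\le Cb\nu$. Furthermore,
\[
 \gamma'(0)=F_t(t_n,u(t_n))-V_n+\big(J(t_n,u(t_n))-J_n\big)u'(t_n)
\]
has norm at most $Cb$. Hence $\|\gamma(0)\|+H\|\gamma'(0)\|\le C\sigma$.

By \eqref{forcing} and the definition of $v$,
\[
 w_i(\tau)=\Big[\sum_j\ell_{ij}(\tau/H)\gamma(c_jH)-\gamma(\tau)\Big]
 +\sum_j\ell_{ij}(\tau/H)\big(D_{nj}-\gamma(c_jH)\big)+\OO(H^K)
\]
in $X$. In the bracket, the Taylor terms of $\gamma$ of degrees $2,\dots,\kappa_i-1$ cancel by the definition of $\kappa_i$. If stage $j$ lies in $\Omega$, then, with $t_{nj}=t_n+c_jH$,
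\[
 D_{nj}-\gamma(c_jH)=\int_0^1\big(J(t_{nj},u(t_{nj})+\theta E_j)-J_n\big)E_j\dd\theta .
\]
Provided that the stages $j<i$ lie in $\Omega$, we thus have
\begin{equation}\label{w1}
 |w_i|\le C(H^{\kappa_i}+\sigma)+C\sum_{j\to i}(H+b+\|E_j\|_Y)\|E_j\|_\alpha .
\end{equation}

We show by induction that $|w_i|\le C(\sigma+H^2)$. If this holds for the index $j$, then \eqref{repr}, \eqref{Q} and \eqref{interp} give
\begin{align*}
 \|E_j\|_Y&\le C(b+H),\\
 \|E_j\|_\alpha&\le C\big(\nu+H^{1-\alpha}|w_j|+Hh_j^{q_j}+H^{K+1}\big)\le C(\nu+H).
\end{align*}
In particular, stage $j$ lies in $\Omega$. We multiply the first bound for $\|E_j\|_\alpha$ by $H$ and the second by $b$, and find
\begin{equation}\label{gain}
 (H+b+\|E_j\|_Y)\|E_j\|_\alpha\le C\big(\sigma+H^{2-\alpha}|w_j|+H^2h_j^{q_j}+H^{K+2}\big).
\end{equation}
Now \eqref{w1} becomes
\begin{equation}\label{w2}
 |w_i|\le C(H^{\kappa_i}+\sigma)+C\sum_{j\to i}\big(H^{2-\alpha}|w_j|+H^2h_j^{q_j}\big),
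\end{equation}
which completes the induction.

We next insert \eqref{w2} repeatedly into itself, starting with $i=s+1$. A chain of $d\ge d_j$ arrows from an internal stage $j$ to the output contributes at most $C(\sigma+H^{\kappa_j+(2-\alpha)d}+H^{2+(2-\alpha)(d-1)}h_j^{q_j})$. Therefore
\[
 |w_{s+1}|\le C(\sigma+\eta).
\]
As $\rho_n=Q_{s+1}w_{s+1}+\zeta_{s+1}$, both bounds for $\rho_n$ follow from \eqref{Q}. By \eqref{lip}, the term $\|(J_{n+1}-J_n)e_{n+1}\|$ is at most $C$ times the left-hand side of \eqref{gain} with $j=s+1$. This proves \eqref{rhoY}.

Finally, \eqref{key} for the constant polynomial $e_n$ gives $(S_{s+1}-I)e_n=Q_{s+1}J_ne_n$. Hence
\[
 u_{n+1}-u_n=u(t_{n+1})-u(t_n)+Q_{s+1}(J_ne_n+w_{s+1})+\zeta_{s+1}.
\]
Its $\alpha$-norm is at most $CH+CH^{1-\alpha}(b+H^2)\le CH$, since $b\le H^\alpha$.
\end{proof}

\subsubsection{Convergence results}

\begin{theorem}\label{thm:main}
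Let Assumptions 1--3 hold for some $\alpha\in[0,1]$, and consider any MERB method with inner solvers in augmented form. If $\alpha>0$, assume $h^r\le H^2$, which is automatic for $r\ge2$. If $\alpha=1$, assume also $p_1\ge3$. Then, for $H\le H_0$ and $t_n\le T$, the method is well defined and
\begin{equation}\label{main}
 \|u_n-u(t_n)\|\le C(\eta+h^r),\qquad \|u_n-u(t_n)\|_Y\le C(H^{-1}\eta+h^r),
\end{equation}
with $\eta$ from \eqref{eta}. The constants $C$ and $H_0$ do not depend on $n$, on the $m_i$, or on the norm of the Jacobian as an operator on $X$.
\end{theorem}

\begin{proof}
Suppose that $b_k\le H^\beta$ for all $k\le n$, as is the case for $n=0$. Let $\|\cdot\|_{(k)}$ be the norm of Assumption~3 at $(t_k,u_k)$, and put
\[
 A_k=\|e_k\|_{(k)},\qquad B_k=\|e_k\|_{(k)}+\|J_ke_k\|_{(k)} .
\]
These are uniformly equivalent to $\|e_k\|$ and $b_k$. By \eqref{stab} and \eqref{incr}, we have $\|x\|_{(k+1)}\le(1+CH)\|x\|_{(k)}$. Since the operator $S_{s+1}$ of step $k$ commutes with $J_k$, Lemma~\ref{lem:step} gives, for $k\le n$,
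\begin{align}
 A_{k+1}&\le(1+CH)A_k+CH(\sigma_k+\eta+h^r),\label{recA}\\
 B_{k+1}&\le(1+CH)B_k+C(\sigma_k+\eta+Hh^r).\label{recB}
\end{align}

We apply Gronwall's lemma twice. First,
\begin{equation}\label{young}
 b_k\nu_k\le H^\alpha\nu_k=\|e_k\|^{1-\alpha}(Hb_k)^\alpha\le\|e_k\|+Hb_k ,
\end{equation}
so that $\sigma_k\le C(A_k+HB_k)$. Adding $H$ times \eqref{recB} to \eqref{recA}, we obtain
\begin{equation}\label{pass1}
 A_k+HB_k\le C(\eta+h^r),\qquad k\le n+1 .
\end{equation}
By \eqref{young}, this implies $\nu_k\le CH^{-\alpha}(\eta+h^r)\le CH$. Here we used $\eta\le CH^2$, together with $h^r\le H$ if $\alpha=0$ and $h^r\le H^2$ otherwise. Consequently $\sigma_k\le CHB_k$, and \eqref{recB} alone yields
\begin{equation}\label{pass2}
 B_k\le C(H^{-1}\eta+h^r),\qquad k\le n+1 .
\end{equation}

If $\alpha<1$, then \eqref{pass2} gives $b_{n+1}\le CH$, and $\beta<1$. If $\alpha=1$, then $\eta\le CH^3$, and \eqref{pass2} gives $b_{n+1}\le CH^2$. In both cases $b_{n+1}\le H^\beta$ for $H\le H_0$, with $H_0$ independent of $n$. This closes the induction, and \eqref{pass1}--\eqref{pass2} prove \eqref{main}.
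\end{proof}

For bounded Jacobians, which is the setting of the proof of \eqref{old}, the inner solvers can be arbitrary.

\begin{theorem}\label{thm:bounded}
Let Assumptions 1--2 hold with $Y=X$ and $\alpha=0$, and let $\tilde u_n$ be the solution of the base ExpRB method.
\begin{enumerate}
\item[(a)] If the problems \eqref{fast} are solved by any means, with errors at most $H\epsilon_i$ at $\tau=c_iH$, where $\epsilon_i\le MH$, then
\[
 \|u_n-\tilde u_n\|\le C\sum_{i=2}^{s+1}H^{2d_i}\epsilon_i .
\]
\item[(b)] Suppose that the $i$th solver has order $q_i$, in the sense that its error for $y'=J_ny+g$ is at most $MHh_i^{q_i}(\|y(0)\|+\sum_{l=0}^{q_i}|g^{(l)}|)$. Then
\[
 \|u_n-u(t_n)\|\le C\Big(H^{p_0}+\sum_{i=2}^{s+1}H^{2d_i}h_i^{q_i}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\|\ee^{\tau J}\|\le\ee^{M\tau}$, the exact solver satisfies Assumption~3 with a fixed norm. In particular, $\tilde u_n-u(t_n)=\OO(H^2)$ by Theorem~\ref{thm:main}.

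(a) On $\Omega$, the maps $F$, $F_t$ and $J$ are bounded and Lipschitz continuous in $y$; note that $F_t=u''-Ju'$ along the solution. The stages of one ExpRB step from $(t_n,y)$ are
\[
 \tilde U_i=y+\int_0^{c_iH}\ee^{(c_iH-\tau)J(t_n,y)}\Big(F(t_n,y)+\tau F_t(t_n,y)+\sum_j\ell_{ij}(\tau/H)\tilde D_j\Big)\dd\tau .
\]
By induction over $i$, the map $y\mapsto(\tilde U_i-y)/H$ is bounded and Lipschitz continuous for $\|y-u(t_n)\|\le\delta/2$. The step map $\Phi_n:y\mapsto\tilde U_{s+1}$ therefore has Lipschitz constant $1+CH$.

Now take $y=u_n$. By induction, both $U_{nj}$ and $\tilde U_j$ are within $CH$ of $u_n$, where $\|\partial_yN_n\|\le CH$ by \eqref{lip}. Thus
\[
 \|U_{ni}-\tilde U_i\|\le H\epsilon_i+CH^2\sum_{j\to i}\|U_{nj}-\tilde U_j\| ,
\]
and so $\|u_{n+1}-\Phi_n(u_n)\|\le CH\sum_iH^{2d_i}\epsilon_i$. Gronwall's lemma gives the claim. The resulting bound is $\OO(H)$, which also keeps $u_n$ within $\delta/2$ of $u(t_n)$.

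(b) We have $g_{ni}=(v'-J_nv)+w_i$, hence $|g_{ni}^{(l)}|\le C(1+H^{-l}|w_i|)$. As $h_i\le H$, the error of the solver is at most $CH(h_i^{q_i}+|w_i|)$. Thus \eqref{repr} holds with the operators $S_i,Q_i$ of the exact solver and with one more term, which obeys the bound that was used for $Q_iw_i+\zeta_i$. The proofs of Lemma~\ref{lem:step} and Theorem~\ref{thm:main} apply unchanged.
\end{proof}

\begin{remark}[Comparison with \eqref{old}]
The proof in \cite{MERB} starts from a base method of order $p$ and from the inner error bounds $\epsilon_i=Ch^q$ for $i\le s$ and $\epsilon_{s+1}=Ch^r$. From the same data, part (a) gives \eqref{new}. Part (b) covers Runge--Kutta methods in their usual form. It shows, for instance, that for fixed $H/h$ the three modified ODEs of $\mathtt{MERB6}$ can be solved with orders $2,4,6$, where \eqref{old} requires $5,5,6$.
\end{remark}

\begin{remark}[The role of the augmented form]
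Theorem~\ref{thm:main} is false for Runge--Kutta solvers in their usual form. Take the Prothero--Robinson problem \cite{PR} $x'=-(x-t^2)/h+2t$, $x(0)=0$, with $\|x\|=h|x|$ and $\|x\|_Y=|x|$. If $\kappa_{s+1}\ge3$, the last modified ODE is this very equation. A micro step of the classical fourth-order method maps the error $e$ to $\frac38e+\frac1{48}h^2$, so that $\|e_n\|\ge h^3/48$ for $n\ge1$. For $\mathtt{MERB6}$ with fixed $H/h$ and the same solver in augmented form, \eqref{main} gives $\OO(h^4)$.
\end{remark}

\subsection{Optimality of the error bounds}\label{sec:sharp}

\subsubsection{Test problems}

Let $T=1$ and let $1/H$ be an integer. Fix $d\ge0$, $\kappa\ge2$, distinct negative numbers $z_0,\dots,z_{d-1}$, and $z_d\in2\pi\ii\mathbb Z$. \emph{Problem I} is the linear system
\begin{equation}\label{test}
 x_0'=\frac{z_0}{H}x_0+t^\kappa,\qquad
 x_k'=\frac{z_k}{H}x_k+H^{-\alpha}t\,\big(x_{k-1}-x_{k-1}^*(t)\big),\quad k=1,\dots,d .
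\end{equation}
Here $x_0^*$ is the polynomial solution of the first equation (with $x_0^*(0)=0$ if $z_0=0$), and $x_k^*=0$ for $k\ge1$. We start at $x^*(0)$, so that $x^*$ is the exact solution. \emph{Problem II}, for $d\ge1$, is obtained by omitting the factor $H^{-\alpha}$ for $k=1$ and replacing the first equation by $x_0^{(q+2)}=0$, with $x_0^*=t^{q+1}/(q+1)!$. We write this equation as a first-order system for $x_0^{(q+1)},\dots,x_0$.

Give a component the weight $\omega_k=1/H$ if its diagonal coefficient is nonzero, and $\omega_k=1$ otherwise. Put
\[
 \|x\|=\max|x_k|,\qquad \|x\|_Y=\max\omega_k|x_k|,\qquad \|x\|_\alpha=\max\omega_k^\alpha|x_k| .
\]

\begin{lemma}\label{lem:test}
Let the final stage be solved exactly. Then Problems I and II satisfy Assumptions 1--3 with constants independent of $H$ and the $h_i$. If $\Delta_0$ is the component of $e_1$ that belongs to $x_d$, then
\begin{equation}\label{accum}
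 \max_n\|e_n\|\ge c\,H^{-1}|\Delta_0|
\end{equation}
for small $H$, with $c>0$ independent of $H$ and the $h_i$.
\end{lemma}

\begin{proof}
We have $HJ(t)=Z(H^{1-\alpha}t)+\OO(H)$. Here $Z(\theta)$ is bidiagonal, with distinct diagonal entries $z_k$ and subdiagonal entries $\theta$; in Problem~II it acts on $x_1,\dots,x_d$ and is extended by a zero block. Hence $G(\theta)Z(\theta)G(\theta)^{-1}=Z(0)$ for a unit lower triangular matrix $G(\theta)$ with polynomial entries and $G(0)=I$. In the norm $\|G(H^{1-\alpha}t)x\|$, which is Lipschitz continuous in $t$, the semigroup $\ee^{\tau J(t)}$ is bounded by $\ee^{C\tau}$. This gives \eqref{stab}. The rest of Assumption~3 follows from $\|HJ\|\le C$. The equivalence of $\|\cdot\|_Y$ and the graph norm follows by forward substitution. The Lipschitz bounds hold because $H^{-\alpha}$ multiplies only components of weight $1/H$. In Problem~I with $z_0\ne0$, the coefficients of $x_0^*$ are $\OO(H)$. So in all cases $x^*$ and its derivatives are bounded in $Y$.

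Since the problems are linear, $e_{n+1}=\mathcal M_ne_n+\varepsilon(t_n)$, where $\varepsilon(t)$ is the error of one step from $(t,x^*(t))$. The forcing \eqref{forcing} depends on $u_n$ only through $\tau J'u_n$ and $c_jHJ'(U_{nj}-u_n)$, and $\|HJ'\|\le C$. By \eqref{Q}, therefore, $\mathcal M_n=\ee^{HJ_n}+\OO(H)$.

Let $\xi(t)$ be the last row of $G(H^{1-\alpha}t)$. As $\ee^{z_d}=1$, we have $\xi(t_n)\mathcal M_n=\xi(t_n)+\OO(H)$. With $\mathcal E=\max_n\|e_n\|$ and $\Delta(t)=\xi(t)\varepsilon(t)$, it follows that
\[
 \xi(t_{n+1})e_{n+1}=\xi(t_n)e_n+\Delta(t_n)+\OO(H\mathcal E).
\]
Thus $|\sum_{k<n}\Delta(t_k)|\le C\mathcal E$ for all $n$.

The matrix $J(t)$ is triangular and affine in $t$, with constant diagonal. Any matrix function of $J(t)$ is therefore a polynomial in $t$ of degree less than the dimension. So $\Delta$ is a polynomial of bounded degree, and $\Delta(0)=\Delta_0$. On such polynomials, $\max_t|\int_0^t\Delta|$ and $\max_t|\Delta(t)|$ are equivalent norms, and the Riemann sums differ from the integrals by at most $CH\max|\Delta|$. For small $H$ we get $\max_n|H\sum_{k<n}\Delta(t_k)|\ge c|\Delta_0|$, which proves \eqref{accum}.
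\end{proof}

To compute $\Delta_0$, let $\mathbf A(z)=(a_{ij}(z))$, $\mathbf c=(c_i)$ and $\mathbf C=\operatorname{diag}(c_i)$, with indices $2,\dots,s+1$. Let $\mathbf w_d$ be the last row of $\mathbf A(z_d)\mathbf C\cdots\mathbf A(z_1)\mathbf C$, the empty product being $I$.

In Problem~I, $J_0$ is diagonal and $V_0=0$. With exact solvers, the error $E_{i,0}$ of the component $x_0$ at stage $i$ of the first step is $H^{\kappa+1}\psi_{i,\kappa}(z_0)$, where
\[
 \psi_{i,\kappa}(z)=\int_0^{c_i}\ee^{(c_i-\theta)z}\pi_{i,\kappa}(\theta)\dd\theta .
\]
For $k\ge1$, the $k$th component of $D_{0j}$ is $c_jH^{1-\alpha}E_{j,k-1}$, so that
$E_{i,k}=H^{2-\alpha}\sum_ja_{ij}(z_k)c_jE_{j,k-1}$. With $\psi_\kappa=(\psi_{i,\kappa})_i$, this gives
\begin{equation}\label{DeltaI}
 \Delta_0=H^{1+\kappa+(2-\alpha)d}\,\mathbf w_d\,\psi_\kappa(z_0).
\end{equation}

We say that $R$ has \emph{exact order} $q$ if $R(z)-\ee^z=\varrho z^{q+1}+\OO(z^{q+2})$ with $\varrho\ne0$. In Problem~II, such a solver at stage $i$ commits the error $E_{i,0}=m_i\varrho h_i^{q+1}=\varrho c_iHh_i^q$. If all other stages are solved exactly, the same recursion gives
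\begin{equation}\label{DeltaII}
 \Delta_0=\varrho\,c_iH^{1+\alpha+(2-\alpha)d}\,h_i^q\,(\mathbf w_d)_i .
\end{equation}

For $c>0$, let $\mathcal P_c$ be the space of functions $z\mapsto\int_0^c\ee^{(c-\theta)z}\pi(\theta)\dd\theta$ with a polynomial $\pi$.

\begin{lemma}\label{lem:indep}
Such a function vanishes identically only if $\pi=0$, and the spaces $\mathcal P_c$ for distinct $c$ are linearly independent. If an entire function $\Gamma(z_0,\dots,z_d)\not\equiv0$ belongs to $\mathcal P_1$ as a function of $z_d$, then it is nonzero for some distinct negative $z_0,\dots,z_{d-1}$ and some $z_d\in2\pi\ii\mathbb Z$.
\end{lemma}

\begin{proof}
A finite sum of such functions is the Laplace transform of $\sum_c\mathbf 1_{[0,c]}(\theta)\pi_c(c-\theta)$. If it vanishes, then $\pi_c=0$ for the largest $c$, and inductively for all $c$. For the last assertion, choose distinct negative $z_0,\dots,z_{d-1}$ such that $\Gamma$ is not identically zero in $z_d$. Its values on $2\pi\ii\mathbb Z$ are then the Fourier coefficients of a nonzero polynomial on $[0,1]$.
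\end{proof}

\subsubsection{Lower bounds}

\begin{theorem}\label{thm:sharp}
Fix $\alpha\in[0,1]$ and a MERB method. In each of the following cases there are $c>0$ and, for all small $H$ with $1/H\in\mathbb N$, problems that satisfy Assumptions 1--3 with uniform constants, such that $\mathcal E=\max_n\|u_n-u(t_n)\|$ obeys the stated bound.
\begin{enumerate}
\item[(a)] If the method is nonconfluent and all solvers are exact, then $\mathcal E\ge cH^{p_\alpha}$.
\item[(b)] If the method is nonconfluent, an internal stage $i$ has a solver of exact order $q_i$, and the other solvers are exact, then $\mathcal E\ge cH^{\alpha+(2-\alpha)d_i}h_i^{q_i}$.
\item[(c)] If the method has $k$ modified ODEs and all solvers are exact, then $\mathcal E\ge cH^{2+(2-\alpha)(k-1)}$.
\item[(d)] If the final solver has exact order $r$, then $\mathcal E\ge ch^r$. If $\kappa_{s+1}\ge3$, $r\ge3$, and all internal stages use one solver of exact order $q$ with the step $h$, then $\mathcal E\ge cH^2h^q$. These two bounds hold on fixed nonstiff problems, for the augmented and for the usual form of the solvers.
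\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let stage $i_0$ attain the minimum in \eqref{palpha}, and take Problem~I with $\kappa=\kappa_{i_0}$ and $d=d_{i_0}$. Put $\phi^0=\psi_\kappa(z_0)$ and $\phi^k=\mathbf A(z_k)\mathbf C\phi^{k-1}$. As a function of $z_k$, the entry $\phi^k_j$ belongs to $\mathcal P_{c_j}$. In
\[
 \phi^k_i=\sum_{j\to i}a_{ij}(z_k)c_j\phi_j^{k-1},
\]
the nodes $c_j$ are distinct. Viewed as functions of $z_{k-1}$, the summands therefore lie in linearly independent spaces. Hence $\phi_j^{k-1}\not\equiv0$ and $j\to i$ imply $\phi_i^k\not\equiv0$. Since $\phi^0_{i_0}\not\equiv0$, following a shortest chain shows that $\mathbf w_d\psi_\kappa=\phi^d_{s+1}\not\equiv0$. We choose the $z_k$ by Lemma~\ref{lem:indep}, and conclude by \eqref{DeltaI} and \eqref{accum}.

(b) Take Problem~II with $q=q_i$ and $d=d_i$, and start the same argument from $\phi^1_j=a_{ji}(z_1)c_i$. It gives $(\mathbf w_d)_i\not\equiv0$, and \eqref{DeltaII} applies.

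(c) The stages on a chain have distinct rows. Indeed, if $i$ precedes $i'$ on the chain, then row $i'$ has a nonzero entry in a column $j\ge i$, where row $i$ vanishes. So there is no chain with $k$ arrows, and $\mathbf w_k\equiv0$.

Let $f_i(z)=\int_0^{c_i}\ee^{(c_i-\theta)z}\theta^2\dd\theta$ and $f=(f_i)$, so that $\psi_2(z)=\mathbf A(z)\mathbf C\mathbf c-f(z)$. Suppose that $\mathbf w_d\psi_2\equiv0$ for $d=0,\dots,k-1$. We claim that $\mathbf w_d\mathbf c\not\equiv0$ for $d=0,\dots,k$. For $d=0$ we have $\mathbf w_0\mathbf c=1$. Let $d<k$ and $\mathbf w_d\mathbf c\ne0$ at some point. Then the entries of $\mathbf w_d$ that belong to some value of the node have a nonzero sum, and Lemma~\ref{lem:indep} gives
\[
 \mathbf w_d\mathbf A(z)\mathbf C\mathbf c=\mathbf w_df(z)\not\equiv0 .
\]
After renaming the variables, the left-hand side is $\mathbf w_{d+1}\mathbf c$. This proves the claim, which contradicts $\mathbf w_k\equiv0$. Hence $\mathbf w_d\psi_2\not\equiv0$ for some $d\le k-1$, and Problem~I with $\kappa=2$ gives the bound.

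(d) For $x^{(r+2)}=0$ with solution $t^{r+1}/(r+1)!$, the forcing \eqref{forcing} vanishes, and the error in $x$ is exactly $\varrho t_nh^r$.

For the second bound, take Problem~II with $d=1$ and $z_1=0$, which does not depend on $H$. In the first step, the last component of $D_{0j}$ is $\varrho c_j^2H^2h^q$. As $\kappa_{s+1}\ge3$, the final forcing in this component is $\varrho h^q\tau^2$. A solver of order three integrates it exactly, so $\Delta_0=\varrho H^3h^q/3$. Here $\mathcal M_n=I+\OO(H)$ for either form of the solvers, and the proof of \eqref{accum} applies with $\xi=(0,\dots,0,1)$.
\end{proof}

Thus no exponent in \eqref{intro} can be raised for any nonconfluent method, and the conditions $q\ge p-2$ and $r\ge p$ that result from \eqref{new} cannot be relaxed. It remains to explain the restriction $p_1\ge3$ in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:euler}
For the exponential Rosenbrock--Euler method ($s=1$, exact solver), there are problems that satisfy Assumptions 1--3 with $\alpha=1$ and uniform constants, and for which $H^{-2}\max_n\|e_n\|\to\infty$ as $H=1/N\to0$.
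\end{proposition}

\begin{proof}
Let $X=Y=\mathbb C$, regarded as a real space, with $\|x\|=H|x|$ and $\|x\|_Y=|x|$. On $[0,4]$ consider
\[
 F(t,y)=\phi'(t)+H^{-1}\big(\ii\omega(t)(y-\phi(t))+\chi(t)\bar y^2\big),\qquad u_0=\phi(0).
\]
The functions $\phi,\omega,\chi$ are smooth. We take $\phi=0$ on $[1,4]$ and $|\phi'(0)|=1$. We take $\omega\ge2\pi/3$, with $\omega=2\pi$ on $[0,1]$ and $\omega=2\pi/3$ on $[2,4]$. Finally, $\chi\ge0$ vanishes on $[0,2]$. The solution is $u=\phi$. The flow of the Jacobian $Jx=H^{-1}(\ii\omega x+2\chi\bar y\bar x)$ conserves the form $H^2(|x|^2-2\omega^{-1}\chi\operatorname{Im}(yx^2))$. For small $\delta$, its square root is a norm that satisfies \eqref{stab}. The other assumptions are immediate.

On $[0,1]$, the method replaces the forcing $\phi'-2\pi\ii\phi/H$ by its linear Taylor polynomial. Therefore
\[
 e_{n+1}=e_n+2\pi\ii\,\varphi_3(2\pi\ii)H^2\phi''(t_n)+\OO(H^3),
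\]
where $\varphi_3(z)=(\ee^z-1-z-z^2/2)/z^3$ is nonzero at $2\pi\ii$. Summation gives $u_N=-2\pi\ii\varphi_3(2\pi\ii)\phi'(0)H+\OO(H^2)$.

On $[1,2]$, each step multiplies $u_n$ by $\ee^{\ii\omega(t_n)}+\OO(H)$. Hence $|u_{2N}|\ge c_0H$, with $c_0>0$ independent of $\chi$. Up to this time everything is complex linear in $\phi$. Multiplying $\phi$ by a number of modulus one, we can thus arrange that $u_{2N}$ is real and negative.

On $[2,4]$, variation of constants in \eqref{fast} gives
\[
 u_{n+1}=\ee^{\ii\omega}\big(u_n-\mu\chi(t_n)\bar u_n^2\big)+\OO(|u_n|^3+H|u_n|^2),\qquad
 \mu=\int_0^1(\ee^{-\ii\omega\theta}-2\ee^{-2\ii\omega\theta})\dd\theta=\frac{\sqrt3}{\omega}.
\]
Put $\zeta_n=-H^{-1}\ee^{-\ii\omega(n-2N)}u_n$, so that $|\zeta_n|=H^{-2}\|e_n\|$. Suppose that the $\zeta_n$ remain bounded along a sequence $H\to0$. Since $\ee^{3\ii\omega}=1$, we have $\zeta_{n+1}=\zeta_n+H\mu\chi(t_n)\bar\zeta_n^2+\OO(H^2)$. A subsequence then converges to a bounded solution of $\zeta'=\mu\chi\bar\zeta^2$ on $[2,4]$ with a real initial value $\zeta(2)\ge c_0$. If $\chi$ is chosen with $c_0\mu\int_2^4\chi>1$, this solution blows up before $t=4$, a contradiction.
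\end{proof}

\subsection{Construction of methods with the fewest modified ODEs}\label{sec:construct}

Table~\ref{tab} lists the orders $p_\alpha$ of the schemes of \cite{MERB}, which can be read off from their polynomials. They are exact by Theorem~\ref{thm:sharp}(a). The schemes $\mathtt{MERB4}$ and $\mathtt{MERB5}$ owe their last classical order to a condition that holds only at $z=0$, and this order is not uniform on the present class.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Method & Modified ODEs & $\kappa_i$ at depth $0,1,2$ & Uniform order\\ \hline
$\mathtt{MERB2}$ & 1 & 2 & $2$ \ (for $\alpha<1$)\\
$\mathtt{MERB3}$, $\mathtt{MERB4}$ & 2 & 3, 2 & $3$\\
$\mathtt{MERB5}$ & 3 & 4, 3, 2 & $4$\\
$\mathtt{MERB6}$ & 3 & 6, 4, 2 & $6-2\alpha$\\ \hline
\end{tabular}
\caption{Stiffness-uniform orders of the methods of \cite{MERB}.}\label{tab}
\end{table}

The barrier in Theorem~\ref{thm:sharp}(c) is attained by continuing the pattern of parallel stages in \cite{LO16} and in $\mathtt{MERB6}$. Arrange the stages in levels $l=1,\dots,k$. A level $l<k$ has $2l$ stages with distinct nodes, and level $k$ is the output. On level $1$ all $\ell_{ij}$ vanish. For a stage $i$ on level $l+1$, the nonzero polynomials are
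\[
 \ell_{ij}(\theta)=\frac{\theta^2}{c_j^2}\prod_{j'\ne j}\frac{\theta-c_{j'}}{c_j-c_{j'}},\qquad j,j'\text{ on level }l .
\]
Each level is one modified ODE. If its nodes lie on the micro grid, a single run of the inner solver yields all its stages.

\begin{corollary}\label{cor:min}
Let $p\ge3$ and $\alpha\in[0,1]$. The minimal number of modified ODEs of a MERB method that has order $p$ uniformly under Assumptions 1--3, when these ODEs are solved exactly, is
\[
 k=1+\Big\lceil\frac{p-2}{2-\alpha}\Big\rceil .
\]
The method above attains it, and keeps order $p$ with stable inner solvers of order $2l$ on level $l$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:sharp}(c). The polynomials of level $l+1$ reproduce $\theta^2,\dots,\theta^{2l+1}$ and have degree $2l+1$. Hence level $l$ has $\kappa_i=2l$ and $d_i=k-l$, and
\[
 p_\alpha=\min_l\big(2l+(2-\alpha)(k-l)\big)=2+(2-\alpha)(k-1)\ge p .
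\]
With $q_i=2l$ and $h_i\le H$, every term in \eqref{intro} is $\OO(H^{p_\alpha})$.
\end{proof}

\section{Classes of Problems}\label{sec:classes}

We now verify Assumptions 1--3 in four situations. In each of them the data and the solution are assumed to be smooth in the sense of Assumption~2.

\subsection{Semilinear equations}
Let $F(t,u)=Au+G(t,u)$, where $A$ generates a strongly continuous semigroup and $G$ has bounded first and second derivatives on $X$. We take $Y=D(A)$ and $\alpha=0$. Smoothness of $u$ in $Y$ follows from that of $u$ and $G(t,u(t))$ in $X$, because $Au=u'-G$. Suppose that the solvers are stable for $A$, that is, $\|R(hA)^k\|\le C\ee^{\omega kh}$, with $h\|A\|\le C$ in the explicit case. Since $R(hJ)-R(hA)=\OO(h)$, the operator $R(hJ)$ is bounded by $1+Ch$ in the fixed norm $\sup_k\ee^{-\omega kh}\|R(hA)^kx\|$. This gives Assumption~3.

\subsection{Singularly perturbed systems}
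Consider $y'=f(y,z)$, $\varepsilon z'=g(y,z)$ with $0<\varepsilon\le1$, where the eigenvalues of $g_z$ have real parts at most $-1$ in the strip. With $\|(y,z)\|=|y|+\varepsilon|z|$ and $\|(y,z)\|_Y=|y|+|z|$, the graph norm bounds and the Lipschitz bounds hold with $\alpha=1$, uniformly in $\varepsilon$. For frozen coefficients, the linear change of variables $(y,z)\mapsto(y-\varepsilon f_zg_z^{-1}z,\ \varepsilon z)$ turns $J$ into $\operatorname{diag}(0,g_z/\varepsilon)$ plus a bounded matrix. We measure the second variable in the norm defined by the solution $P$ of $g_z^TP+Pg_z=-I$, which is Lipschitz continuous in the state. In this norm $\ee^{\theta g_z}$ is a contraction, and so is $R(\theta g_z)=I+\theta g_z+\OO(\theta^2)$ for small $\theta\ge0$. Thus Theorem~\ref{thm:main} applies to any explicit inner solvers with $h_i\le c\varepsilon$, and neither $C$ nor $H_0$ depends on $\varepsilon$.

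\subsection{Fully nonlinear parabolic equations}
Let $\alpha=1$, and let the operators $J(t,y)$ be uniformly sectorial with domain $Y$. Their small complex perturbations in $\mathcal L(Y,X)$ are again uniformly sectorial. For such operators and A-stable $R$, one has $\|R(hJ)^k\|\le C\ee^{\omega kh}$ for all $k$ and small $h$, with constants that depend only on $R$ and the sectorial bounds \cite{CLPT}. The maps $J\mapsto\ee^{-\omega kh}R(hJ)^k$ are holomorphic and uniformly bounded, so they are uniformly Lipschitz continuous by Cauchy's estimate. The norms $\|x\|_{t,y}=\sup_k\ee^{-\omega kh}\|R(hJ(t,y))^kx\|$ therefore satisfy \eqref{stab}.

\subsection{A quasilinear wave equation}
On the circle, consider $\phi_t=\psi_x$, $\psi_t=f(\phi)_x$ with smooth $f$ and $f'\ge c>0$. Take $X=L^2\times L^2$, $Y=H^1\times H^1$ and $\alpha=1$. The map $F:Y\to X$ is smooth. Its derivative $J(v,w)=(w_x,(f'(\phi)v)_x)$ has domain $Y$ and is skew-adjoint with respect to the energy $\int(f'(\phi)v^2+w^2)\dd x$. The energy norm is Lipschitz continuous in $\phi\in H^1$, and $R(hJ)$ is a contraction in it for every A-stable $R$, by the spectral theorem. Hence Theorem~\ref{thm:main} holds on every interval on which the solution is smooth.

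\section{Conclusions}\label{sec:concl}

The error of the inner solver at an internal stage enters the global error of a MERB method with at least the factor $H^2$, and each further stage on the way to the output contributes another factor $H^{2-\alpha}$. With solvers in augmented form, this holds uniformly in the stiffness from semilinear to fully nonlinear problems. The exponents are sharp, and they determine the minimal number of modified ODEs for each order.

The lower bounds concern the norm of $X$ and the whole class of problems defined by Assumptions 1--3. On a subclass, such as parabolic problems, a method may do better, and we do not claim that the bound in $Y$ is optimal. For methods with repeated nodes in one polynomial, the upper bounds and the order barrier remain valid, but we have not shown that $p_\alpha$ is the exact order. As in \cite{MERB}, the constants depend on time derivatives of the solution, so initial layers and rapid oscillations of large amplitude would require a separate analysis.

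\end{document}
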